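\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb{R}}
\def\Sp{\mathbb{S}^{N-1}}
\def\cH{\mathcal{H}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\cG{\mathcal{G}}
\def\cB{\mathcal{B}}
\def\e{\varepsilon}
\def\pp{\partial}

\title[Bifurcation radii in exterior domains]{All the bifurcation radii of an overdetermined elliptic problem in exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N\geq2$, every $p>1$ and every symmetry group, we determine the balls from whose complement there bifurcate nontrivial domains $\Omega\subset\R^N$ supporting a solution of
$$-\Delta u+u-u^p=0,\ u>0\ \mbox{ in }\Omega,\qquad u=0,\ \ \pp_\nu u=\mbox{const}\ \mbox{ on }\pp\Omega .$$
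The spherical harmonics of degree $\ell\geq2$ produce exactly one bifurcation radius if $p$ is below a threshold $p_\ell$, and none otherwise. The thresholds exceed the Sobolev exponent and diverge with $\ell$. In particular, nontrivial exterior domains exist for all $p>1$, and they form infinitely many analytic branches. Ros, Ruiz and Sicbaldi had found one bifurcation radius for each group satisfying a parity condition, for subcritical $p$.
\end{abstract}

\maketitle

\section{Introduction}

We study domains $\Omega\subset\R^N$ in which the overdetermined problem
\begin{equation}\label{general}
\left\{\begin{array}{ll}
\Delta u+f(u)=0,\ \ u>0&\mbox{in }\Omega,\\
u=0,\ \ \pp_\nu u=\mbox{const}&\mbox{on }\pp\Omega
\end{array}\right.
\end{equation}
has a bounded solution, $\nu$ being the outer unit normal. By Serrin's theorem \cite{Serrin}, a bounded domain with this property is a ball. For exterior domains, Reichel \cite{Reichel} and Aftalion and Busca \cite{AB} proved radial symmetry under assumptions which make the solution monotone in the radius. Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured that, when the complement of $\overline\Omega$ is connected, only balls, half-spaces, cylinders and their complements can occur. Sicbaldi \cite{Sic} disproved this for $N\geq3$ by perturbing a cylinder.

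\medskip

The first counterexample among exterior domains, and the first one in the plane, is due to Ros, Ruiz and Sicbaldi \cite{RRS}. It concerns the problem
\begin{equation}\label{ovdet}
\left\{\begin{array}{ll}
-\Delta u+u-u^p=0,\ \ u>0&\mbox{in }\Omega,\\
u=0,\ \ \pp_\nu u=\mbox{const}&\mbox{on }\pp\Omega,
\end{array}\right.
\end{equation}
which has a radial solution outside every ball. They assume that $(N-2)p<N+2$, and they fix a group $G\subset O(N)$ whose first nonconstant invariant spherical harmonics have degree at least $2$ and span a space of odd dimension. They then obtain one radius at which a sequence of nontrivial $G$-invariant domains accumulates. The construction was carried over to the sphere by Ruiz, Sicbaldi and Wu \cite{RSW}, and to hyperbolic space by Dai, Sicbaldi and Zhang \cite{DSZ}. These papers keep the subcriticality and parity assumptions, and also obtain sequences of domains.

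\medskip

This leaves several questions. Are the two assumptions needed? Do the domains form curves? Which radii are bifurcation points? We answer all three. A first statement is the following; the complete classification is Theorem \ref{main}.

\begin{Theorem}\label{teo}
Let $N\geq2$ and $p>1$, and let $G$ be a closed subgroup of $O(N)$ which is not transitive on $\Sp$. Then there is a divergent sequence of radii with the following property. From the complement of each of the corresponding balls there bifurcates a real analytic family of $G$-invariant exterior domains, with real analytic and nonspherical boundary, in which \eqref{ovdet} has a bounded solution.
\end{Theorem}

The hypothesis on $G$ is obviously necessary. The classification says that each degree $\ell\geq2$ gives \emph{exactly one} bifurcation radius when $p<p_\ell$, and no bifurcation when $p\geq p_\ell$. Here $p_\ell=+\infty$ in the plane, while for $N\geq3$ the $p_\ell$ are finite and larger than $\frac{N+2}{N-2}$.

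\medskip

The linearized problem is governed by the top eigenvalue $\Lambda(R)$ of an ordinary differential operator with weight $r^{-2}$ and a Robin condition. Weighted eigenvalues of this kind are familiar from symmetry breaking for Dirichlet problems \cite{GGPS,GP}. The main point of this paper is that $\Lambda(R)$ crosses each relevant level at most once, and transversally. The difficulty is that the radial solution is not explicit, and the derivative of the potential with respect to $R$ changes sign. We use the function $-r\pp_ru/u$, whose monotonicity goes back to Kwong \cite{Kwong}, to compare solutions with different radii. The idea of matching sign changes with the help of exact identities is borrowed from work on the fundamental gap \cite{AshB,Lavine}. Given transversality, the parity assumption is removed by a variational argument of the type introduced by B\"ohme \cite{Bohme} and Marino \cite{Marino}.

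\medskip

Section 2 contains the notation and the precise result. In Section 3 we set up the nonlinear operator and linearize it. Section 4 describes the spectrum of the linearization, and Section 5 contains the bifurcation argument. The proofs of the two key propositions of Section 4 are deferred to Section 6.

\section{Preliminaries}

Throughout the paper
$$n=N-1,\quad\kappa=N-2,\quad a=\frac2{p-1},\quad f(u)=u^p-u,\quad F(u)=\frac{u^{p+1}}{p+1}-\frac{u^2}2,$$
and $0<\alpha<\min\{1,p-1\}$. We write $\cH_\ell$ for the spherical harmonics of degree $\ell$, $\mu_\ell=\ell(\ell+N-2)$ for their eigenvalue, and $\cH_\ell^G$ for the $G$-invariant ones. Note that $\mu_1=n$ and $\mu_2=2N$. For $R>0$ and small $v\in C^{2,\alpha}(\Sp)$ let
$$\Omega_{R,v}=\left\{x\in\R^N:\ |x|>R\,\big(1+v(x/|x|)\big)^{1/N}\right\}.$$
We call $v$ \emph{normalized} if it is orthogonal to $\cH_0\oplus\cH_1$. This means that the hole $\R^N\setminus\Omega_{R,v}$ has the volume of the ball of radius $R$, and that the origin minimizes the strictly convex function $x_0\mapsto\int_{\rm hole}|x-x_0|\,dx$. So normalization only fixes $R$ and removes translations. For normalized $v$, the hole is a ball only if $v=0$.

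By a \emph{solution} we mean a classical solution of \eqref{ovdet} which tends to $0$ at infinity. We extend it by $0$ to $\R^N$. The radial solution in $\Omega_{R,0}$ is denoted by $U_R$ (see Proposition \ref{list}). We say that $\bar R$ is a \emph{$G$-bifurcation radius} if there are $R_k\to\bar R$, normalized $G$-invariant functions $v_k\neq0$ tending to $0$ in $C^{2,\alpha}$, and solutions $u_k$ in $\Omega_{R_k,v_k}$ which converge uniformly to $U_{\bar R}$. The trivial group is allowed.

\begin{Theorem}\label{main}
Let $N\geq2$. There are exponents $p_\ell=p_\ell(N)$, $\ell\geq2$, equal to $+\infty$ if $N=2$ and satisfying
$$\frac{N+2}{N-2}<p_2<p_3<\cdots,\qquad p_\ell\to+\infty,\qquad p_\ell\leq1+\frac{4\mu_\ell}{(N-2)^2}$$
if $N\geq3$, and there are radii $R_\ell=R_\ell(N,p)$, defined for $1<p<p_\ell$, strictly increasing in $\ell$ and divergent, such that the following holds for every $p>1$ and every closed subgroup $G\subset O(N)$.
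\begin{enumerate}
\item $R$ is a $G$-bifurcation radius if and only if $R=R_\ell$ for some $\ell\geq2$ with $p<p_\ell$ and $\cH_\ell^G\neq\{0\}$.
\item In that case there is a real analytic arc $s\mapsto(R(s),v(s))$, $|s|<\e$, with $R(0)=R_\ell$ and $v(s)$ normalized and $G$-invariant, such that \eqref{ovdet} has a solution in $\Omega_{R(s),v(s)}$. Each $v(s)$ is real analytic on $\Sp$, and
$$v(s)=s^j\zeta+O(s^{j+1})\quad\mbox{for some }j\geq1\mbox{ and }0\neq\zeta\in\cH^G_\ell.$$
\item If $\dim\cH_\ell^G=1$, one can take $j=1$, and the arc contains all the normalized nontrivial $G$-invariant solutions close to $U_{R_\ell}$. If $N=2$, every normalized nontrivial solution close to $U_{R_\ell}$ is a rotation of a member of the arc of the dihedral group $\mathbb D_\ell$.
\end{enumerate}
\end{Theorem}

Theorem \ref{teo} follows. Indeed, if $G$ is not transitive, the distance to an orbit is a nonconstant invariant function on $\Sp$, and its powers are linearly independent. Hence $\cH_\ell^G\neq\{0\}$ for infinitely many $\ell$.

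\begin{Remark}
For $G=O(N-1)$ all the spaces $\cH_\ell^G$ have dimension one, so every $R_\ell$ carries a unique branch of axially symmetric domains. This group fixes a vector and is not covered by \cite{RRS}. For odd $\ell$ the domains are not symmetric with respect to the equator.
\end{Remark}

\begin{Remark}
Theorem \ref{main} is local. We make no claim about the branches far from the balls, and we do not list all the branches when $N\geq3$ and $\dim\cH_\ell^G\geq2$. The numbers $p_\ell$ and $R_\ell$ are characterized in Proposition \ref{radii}, but not in closed form.
\end{Remark}

We need the following known facts \cite{EL,Tang,FMT}, which are collected in Section 2 of \cite{RRS}.

\begin{Proposition}\label{list}
Let $N\geq2$, $p>1$ and $R>0$. The equation $\Delta u+f(u)=0$ has a unique positive radial solution $U_R\in H^1_0(\Omega_{R,0})$. It increases up to a radius $r_c$ and then decreases to $0$. Among radial functions in $H^1_0(\Omega_{R,0})$, the operator $-L$, where
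$$L=\Delta-1+pU_R^{p-1},$$
has exactly one negative eigenvalue and trivial kernel.
\end{Proposition}

Put $c_R=\pp_rU_R(R)>0$, and let $K(r)$ be a positive decaying radial solution of $\Delta K=K$. By standard ODE asymptotics, $U_R/K$ has a positive limit at infinity. Likewise, for each $\mu$ the decaying radial solutions of $L\psi=\mu r^{-2}\psi$ form a line, and the nonzero ones are asymptotic to multiples of $K$, with $\pp_r\psi/\psi\to-1$. The energy
\begin{equation}\label{energy}
E=(\pp_rU_R)^2+2F(U_R)
\end{equation}
decreases strictly to $0$, so it is positive. In particular $U_R(r_c)>1$ and $\pp_r^2U_R(r_c)<0$.

\section{The nonlinear operator and its linearization}

We treat the domain and the function as simultaneous unknowns, so that no nondegeneracy of the nonradial Dirichlet problem is needed. Fix $\bar R>0$ and $q\in(1,p)$, and write $\Omega=\Omega_{\bar R,0}$, $U=U_{\bar R}$, $c=c_{\bar R}$. Using uniform H\"older norms, define the Banach spaces
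$$\cY=\{g:K^{-q}g\in C^{0,\alpha}(\overline\Omega)\},\qquad\cX=\{\psi:K^{-1}\psi\in C^{2,\alpha}(\overline\Omega),\ \Delta\psi-\psi\in\cY\}.$$
Let $\cX_0$ consist of the $\psi\in\cX$ which vanish on $\pp\Omega$, and put $B\psi=(\pp_r\psi+\frac n{\bar R}\psi)|_{\pp\Omega}$.

\begin{Lemma}\label{fredholm}
The operator $\Delta-1:\cX_0\to\cY$ is an isomorphism. The operators $L:\cX_0\to\cY$ and $(L,B):\cX\to\cY\times C^{1,\alpha}(\Sp)$ are Fredholm of index zero.
\end{Lemma}

\begin{proof}
The function
$$\bar\psi(r)=K(r)\int_{\bar R}^r\frac1{s^nK(s)^2}\int_s^\infty K(\rho)^{q+1}\rho^n\,d\rho\,ds$$
satisfies $-\Delta\bar\psi+\bar\psi=K^q$ and $0\leq\bar\psi\leq CK$. With the barriers $\bar\psi+C'K$, the maximum principle and Schauder estimates show that $\Delta-1$ is invertible, both with the Dirichlet condition and with the boundary operator $\pp_r-1$. The operators in the statement are compact perturbations of these, because $q<p$.
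\end{proof}

Let $\chi(r)$ be a smooth cut-off with compact support, equal to $1$ near $\bar R$. For $(R,v)$ close to $(\bar R,0)$, the map
$$\Theta(y)=y+\chi(|y|)\Big(R\big(1+v(y/|y|)\big)^{1/N}-\bar R\Big)\frac y{|y|}$$
is a diffeomorphism from $\Omega$ onto $\Omega_{R,v}$. For $\hat u\in\cX_0$ close to $U$, put $u=\hat u\circ\Theta^{-1}$ and
$$\mathcal F(R,v,\hat u)=\Big((\Delta u+f(u))\circ\Theta,\ |\nabla u|^2\circ\Theta|_{\pp\Omega}\Big)\in\cY\times C^{1,\alpha}(\Sp).$$

\begin{Proposition}\label{frechet}
Near $(\bar R,0,U)$ we have $u>0$, and $\mathcal F$ is real analytic and $O(N)$-equivariant. The map
$$(\dot v,\dot u)\mapsto\psi=\dot u-\tfrac{\bar R}N\,\chi\,\dot v\,\pp_rU$$
is an isomorphism from $C^{2,\alpha}(\Sp)\times\cX_0$ onto $\cX$, with $\psi|_{\pp\Omega}=-\frac{\bar Rc}N\dot v$, and
$$D_{(v,\hat u)}\mathcal F(\bar R,0,U)(\dot v,\dot u)=(L\psi,\,2c\,B\psi).$$
\end{Proposition}

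\begin{proof}
The function $U$ has a simple zero on $\pp\Omega$ and is comparable to $K$ at infinity. So $\hat u\mapsto\hat u/U$ is bounded from $\cX_0$ to $C^{0,\alpha}(\overline\Omega)$. Hence $\hat u>0$, and $\hat u^p=U^p(\hat u/U)^p\in\cY$ depends analytically on $\hat u$. The pulled back Laplacian is analytic in $(R,v)$ and equals $\Delta$ outside a compact set. This gives analyticity, and equivariance is clear.

Since $\alpha<p-1$, we have $U\in C^{3,\alpha}$, and the assertion on the isomorphism follows. Finally, $\psi$ is the variation of $u$ at a fixed point of $\R^N$. So the first component of $\mathcal F$ varies by $L\psi$, and the second by $2c(\pp_r\psi+\frac{\bar R}N\dot v\,\pp_r^2U)$. On $\pp\Omega$ we have $\pp_r^2U=-nc/\bar R$.
\end{proof}

Apply the implicit function theorem to the first component of $\mathcal F$, with $v=0$ and $\hat u$ radial. By Proposition \ref{list}, $U_R\circ\Theta\in\cX_0$ is analytic in $R$ and continuous in $p$. In particular $w=\pp_RU_R$ satisfies
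\begin{equation}\label{w}
Lw=0,\qquad w(R)=-c_R,\qquad w=O(K).
\end{equation}

\begin{Lemma}\label{conv}
If $R_k\to\bar R$, $v_k\to0$ in $C^{2,\alpha}$, and $u_k$ are solutions in $\Omega_{R_k,v_k}$ converging uniformly to $U$, then $\hat u_k\to U$ in $\cX_0$.
\end{Lemma}

\begin{proof}
Fix $\lambda\in(q/p,1)$. Outside a fixed ball $u_k^{p-1}\leq1-\lambda^2$ for large $k$. By comparison and elliptic estimates, $u_k+|\nabla u_k|\leq Ce^{-\lambda r}$. Hence $\hat u_k^p\to U^p$ in $\cY$. The pull-backs of $\Delta-1$ converge in norm to the isomorphism of Lemma \ref{fredholm}. Since bounded solutions of the linear Dirichlet problem are unique, the claim follows.
\end{proof}

\section{Study of the linearized operator}

Separation of variables leads to the following eigenvalue problem for decaying radial functions:
\begin{equation}\label{eig}
L\phi=\frac\mu{r^2}\,\phi\ \ \mbox{ in }(R,\infty),\qquad\pp_r\phi(R)+\frac nR\,\phi(R)=0.
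\end{equation}
Its eigenvalues are simple and decrease to $-\infty$. The largest one has a positive eigenfunction and is given by
\begin{equation}\label{rayleigh}
\Lambda(R)=\sup_{\phi\neq0}\frac{\cB(\phi)}{\|\phi\|^2},\qquad\|\phi\|^2=\int_R^\infty\phi^2r^{n-2}dr,
\end{equation}
where
$$\cB(\phi)=\int_R^\infty\Big((pU_R^{p-1}-1)\phi^2-(\pp_r\phi)^2\Big)r^ndr+nR^{n-1}\phi(R)^2.$$
It depends continuously on $R$ and $p$.

\begin{Lemma}\label{second}
The second eigenvalue of \eqref{eig} is $n$, with eigenfunction $\pp_rU_R$. Moreover, $\Lambda(R)>(p-1)(R^2+\kappa^2/4)$.
\end{Lemma}

\begin{proof}
Differentiating the radial equation and using $f(0)=0$, we see that $\pp_rU_R$ solves \eqref{eig} with $\mu=n$. It has exactly one zero, so it is the second eigenfunction. Next, $\cB(U_R)=(p-1)\int((\pp_rU_R)^2+U_R^2)r^ndr$, and the bound follows from Hardy's inequality.
\end{proof}

Thus a degree $\ell\geq2$ is degenerate exactly when $\Lambda(R)=\mu_\ell$. The next two propositions are proved in Section 6.

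\begin{Proposition}\label{key}
The function $\Lambda$ is of class $C^1$, and $\frac{d\Lambda}{dR}>0$ whenever $\Lambda(R)\geq N$.
\end{Proposition}

\begin{Proposition}\label{small}
The limit $\Lambda_*(p)=\lim_{R\to0}\Lambda(R)$ exists and is finite. It equals $N-1$ if $(N-2)p\leq N+2$. In the range $(N-2)p>N+2$ it is lower semicontinuous in $p$, and $\Lambda_*(\tilde p)>\Lambda_*(p)$ whenever $\tilde p>p$ and $\Lambda_*(p)\geq N$.
\end{Proposition}

\begin{Proposition}\label{radii}
Let $\ell\geq2$. The set $\{p>1:\Lambda_*(p)<\mu_\ell\}$ is an interval $(1,p_\ell)$. The equation $\Lambda(R)=\mu_\ell$ has exactly one solution $R_\ell$ if $p<p_\ell$, and none otherwise. The numbers $p_\ell$ and $R_\ell$ have the monotonicity properties, limits and bounds stated in Theorem \ref{main}.
\end{Proposition}

\begin{proof}
By Proposition \ref{key}, if $\Lambda(R)\leq\mu$ with $\mu\geq N$, then $\Lambda<\mu$ on $(0,R)$. Also $\Lambda\to+\infty$ as $R\to\infty$. Hence $\Lambda=\mu_\ell$ has at most one solution, and the following are equivalent: it has a solution; $\Lambda(R)<\mu_\ell$ for some $R$; $\Lambda_*(p)<\mu_\ell$.

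The second condition is open in $p$. By Proposition \ref{small}, the third defines an interval containing all $p>1$ with $(N-2)p\leq N+2$. So it is of the form $(1,p_\ell)$, with $p_\ell=\infty$ for $N=2$ and $p_\ell>\frac{N+2}{N-2}$ for $N\geq3$. In the latter case Lemma \ref{second} gives the upper bound on $p_\ell$. Lower semicontinuity gives $\Lambda_*(p_\ell)\leq\mu_\ell<\mu_{\ell+1}$, so $p_\ell<p_{\ell+1}$. As $\Lambda_*$ is finite, $p_\ell\to\infty$. Finally, $R_\ell$ increases because $\Lambda<\mu_\ell$ on $(0,R_\ell)$, and it diverges because $\Lambda$ is bounded on bounded sets.
\end{proof}

Let $\cZ=\cH_0\oplus\cH_1\oplus\cH_\ell$ if $\bar R=R_\ell$, and $\cZ=\cH_0\oplus\cH_1$ if $\bar R$ is none of the $R_\ell$. Let $\Pi$ be the orthogonal projection onto $\cZ^\perp$.

\begin{Lemma}\label{iso}
The operator $(L,\Pi B)$ is an isomorphism from $\{\psi\in\cX:\psi|_{\pp\Omega}\perp\cZ\}$ onto $\cY\times\Pi C^{1,\alpha}(\Sp)$.
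\end{Lemma}

\begin{proof}
It has index zero by Lemma \ref{fredholm}. Expand an element of the kernel in spherical harmonics. If $\cH_j\perp\cZ$, the coefficients of degree $j$ solve \eqref{eig} with $\mu=\mu_j$, which is not an eigenvalue, so they vanish. The remaining coefficients are zero at $r=\bar R$. The one of degree $0$ then vanishes by Proposition \ref{list}. Those of degree $1$ or $\ell$ are multiples of an eigenfunction of \eqref{eig}. Eigenfunctions are not zero at $\bar R$, so these coefficients vanish too.
\end{proof}

\section{The bifurcation argument}

If $\bar R$ is none of the $R_\ell$, then by Proposition \ref{frechet}, Lemma \ref{iso} and the implicit function theorem, the only normalized solutions near $(\bar R,0,U)$ are the radial ones. By Lemma \ref{conv}, $\bar R$ is not a bifurcation radius.

From now on $\bar R=R_\ell$. The same results show that for $(R,\xi)$ near $(R_\ell,0)$ in $\R\times\cH_\ell$ there is a unique pair $(v,\hat u)$ near $(0,U)$ with
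\begin{equation}\label{LS}
v-\xi\perp\cZ,\qquad\Delta u+f(u)=0\ \mbox{ in }\Omega_{R,v},\qquad|\nabla u|^2\circ\Theta|_{\pp\Omega}\in\cZ.
\end{equation}
This pair is analytic in $(R,\xi)$ and $O(N)$-equivariant. For $\xi=0$ it is the radial solution. Since the linearization at a radial solution preserves the degree, $v=\xi+O(|\xi|^2)$. For $e\in\Sp$ and $g\in O(N)$ we have $v(R,\xi)(ge)=v(R,\xi\circ g)(e)$. The right side is analytic in $g$, so $v(R,\xi)$ is real analytic on $\Sp$.

Define the analytic $O(N)$-invariant function
$$\cG(R,\xi)=I(u)-I(U_R),\qquad I(u)=\int\tfrac12|\nabla u|^2-F(u).$$

\begin{Lemma}\label{reduced}
The function $u$ in \eqref{LS} solves \eqref{ovdet} if and only if $\nabla_\xi\cG(R,\xi)=0$. Moreover,
$$\cG(R,\xi)=\tfrac12h(R)|\xi|^2+O(|\xi|^3),\qquad h(R_\ell)=0,\quad\frac{dh}{dR}(R_\ell)<0,$$
where $|\cdot|$ is the norm of $L^2(\Sp)$.
\end{Lemma}

\begin{proof}
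Regard $|\nabla u|^2$ on the boundary as a function on $\Sp$. A variation $\dot\xi$ produces a variation $\dot v$ with $\dot v-\dot\xi\perp\cZ$. By Hadamard's formula and \eqref{LS},
\begin{equation}\label{grad}
D_\xi\cG\,(\dot\xi)=\frac{R^N}{2N}\int_{\Sp}|\nabla u|^2\dot v=\frac{R^N}{2N}\int_{\Sp}|\nabla u|^2\dot\xi.
\end{equation}
So $\nabla_\xi\cG=0$ if and only if $|\nabla u|^2=C+e\cdot x/|x|$ on the boundary, for some $C\in\R$ and $e\in\R^N$. The field $2(e\cdot\nabla u)\nabla u-(|\nabla u|^2-2F(u))e$ is divergence free and decays exponentially. Hence $\int|\nabla u|^2e\cdot\nu=0$ over $\pp\Omega_{R,v}$. Since also $\int e\cdot\nu=0$, we get $\int(e\cdot x/|x|)(e\cdot\nu)=0$. As $\nu$ is close to $-x/|x|$, this forces $e=0$.

Let $\psi_\ell$ be the decaying solution of $L\psi=\mu_\ell r^{-2}\psi$, and let $\phi$ be the first eigenfunction of \eqref{eig}. For $R$ near $R_\ell$ we can normalize both to be $1$ at $R$, and they coincide for $R=R_\ell$. The variation of $u$ at $(R,0)$ in the direction $\xi$ is $-\frac{Rc_R}N\psi_\ell(r)\xi$. Proposition \ref{frechet} (at the radius $R$), \eqref{grad} and Green's formula give
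$$h(R)=-\frac{R^{N+1}c_R^2}{N^2}\Big(\pp_r\psi_\ell(R)+\frac nR\Big)=-\frac{R^2c_R^2}{N^2}\big(\Lambda(R)-\mu_\ell\big)\int_R^\infty\phi\,\psi_\ell\,r^{n-2}dr.$$
Now apply Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{conv}, the normalized nontrivial $G$-invariant solutions close to $U_{R_\ell}$ correspond to the points $(R,\xi)$ with $0\neq\xi\in\cH^G_\ell$ and $\nabla_\xi\cG=0$. There are none if $\cH_\ell^G=\{0\}$. Suppose that $\cH_\ell^G\neq\{0\}$. By invariance, $\nabla_\xi\cG\in\cH_\ell^G$ when $\xi\in\cH_\ell^G$, so we may restrict $\cG$ to this space.

For $\zeta$ in its unit sphere, write $\cG(R,s\zeta)=s^2\gamma(R,s,\zeta)$. Then $\gamma$ is analytic and $\gamma(R,0,\zeta)=h(R)/2$. Consider the system
\begin{equation}\label{system}
2\gamma+s\,\pp_s\gamma=0,\qquad s\sqrt{-\pp_R\gamma}=\e.
\end{equation}
At $(R,s)=(R_\ell,0)$ its Jacobian in $(R,s)$ is triangular and invertible. So for small $\e>0$ it has a solution $R(\e,\zeta)$, $s(\e,\zeta)>0$, smooth in $\zeta$, which tends uniformly to $(R_\ell,0)$ as $\e\to0$. By \eqref{system}, the derivatives of $\cG(R,s\zeta)+\e^2R$ in $R$ and $s$ vanish at this solution. Substitute the solution into this function and maximize over $\zeta$. At the maximum point the derivative in $\zeta$ vanishes as well, and therefore $\nabla_\xi\cG=0$. This proves (1).

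Thus $(R_\ell,0)$ lies in the closure of the semianalytic set
$$\{(R,\xi):\ 0\neq\xi\in\cH_\ell^G,\ \nabla_\xi\cG=0\}.$$
By the curve selection lemma \cite{Loj}, there is an analytic arc through $(R_\ell,0)$ which lies in this set for small $s>0$. By analyticity the same holds for small $s<0$. Since $v=\xi+O(|\xi|^2)$, we obtain (2).

If $\cH_\ell^G=\R\zeta$, the nontrivial critical points are given by the first equation in \eqref{system} alone. This equation defines $R$ as an analytic function of $s$. If $N=2$, every element of $\cH_\ell$ is a rotation of a $\mathbb D_\ell$-invariant one. This proves (3).
\end{proof}

\section{Proof of Propositions \ref{key} and \ref{small}}

Let $u=U_R$, let $\phi>0$ be the first eigenfunction of \eqref{eig}, and let $w$ be as in \eqref{w}. We use the variable $t=\log r$. A prime denotes $d/dt$ and a subscript $r$ denotes $d/dr$. Put $t_0=\log R$, $t_c=\log r_c$, $u_c=u(r_c)$ and
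\begin{gather*}
\theta=-\frac{u'}u,\qquad\sigma=-\frac{\phi'}\phi,\qquad\tau=\sigma-\theta,\qquad D=\theta',\qquad\omega=\frac{Rw}u,\\
X=r^2u^{p-1},\qquad Y=r^2,\qquad m=r^\kappa u^2,\qquad\Phi=r^\kappa\phi^2.
\end{gather*}
The equations for $u$, $\phi$ and $w$ become
\begin{gather}
D=\theta^2-\kappa\theta+X-Y,\qquad X'=(p-1)(a-\theta)X,\label{eq1}\\
\sigma'=\sigma^2-\kappa\sigma+pX-Y-\Lambda,\qquad\sigma(t_0)=n,\label{eq2}\\
(m\omega')'=-(p-1)mX\omega.\label{eq3}
\end{gather}
Since $m'=(\kappa-2\theta)m$ and $\Phi'=(\kappa-2\sigma)\Phi$, we also have
\begin{gather}
(mD)'=m(X'-2Y),\qquad(\Phi\sigma')'=\Phi(pX'-2Y),\label{eq4}\\
\tau'=\tau(\tau+2\theta-\kappa)+(p-1)X-\Lambda.\label{eq5}
\end{gather}
As $t\downarrow t_0$, both $\theta$ and $\omega$ are asymptotic to $-(t-t_0)^{-1}$, and both $D$ and $\omega'$ to $(t-t_0)^{-2}$. At infinity $m$ and $\Phi$ decay exponentially in $r$, while the other quantities grow at most polynomially. This justifies the integrations up to infinity below.

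\subsection{The radial solution and its variation}

For $k\in\{1,p\}$ let $A_k(r)=\int_r^\infty u^kw\,\rho^nd\rho$.

\begin{Lemma}\label{level}
For $r\geq R$ we have $0<A_p(r)<\big(\max_{[r,\infty)}u\big)^{p-1}A_1(r)$.
\end{Lemma}

\begin{proof}
By Proposition \ref{list} and Sturm's oscillation theorem, $w$ has exactly one zero $r_w$. It is negative before $r_w$ and positive after it. So $A_p$ first increases and then decreases to $0$. By \eqref{eq3},
\begin{equation}\label{Ap}
m\omega'=(p-1)RA_p,
\end{equation}
and the left side has a positive limit at $t_0$. Hence $A_p>0$. It now suffices to find $\bar y\in[0,\max_{[r,\infty)}u]$ with
\begin{equation}\label{ybar}
\int_r^\infty(\bar y^{\,p-1}u-u^p)\,w\,\rho^nd\rho>0.
\end{equation}
If $r\geq r_c$, take $\bar y=u(\max\{r,r_w\})$, which makes the integrand nonnegative.

Let $r<r_c$. The Wronskian $V=r^n(w_ru_r-wu_{rr})$ satisfies $V_r=-nr^{n-2}wu_r$ and $V(\infty)=0$, and $V(r_c)$ has the sign of $w(r_c)$. If $r_w\leq r_c$, integration on $(r_c,\infty)$ would give $V(r_c)<0$, although $w(r_c)\geq0$. So $r_w>r_c$ and $V(r_c)<0$. Now $V$ increases on $(R,r_c)$, decreases on $(r_c,r_w)$ and increases to $0$ afterwards. Hence $V<0$ everywhere. It follows that $z=-w/u_r$ is increasing on $(R,r_c)$ and on $(r_c,\infty)$. It is positive except on $(r_c,r_w]$.

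Let $r_-(y)<r_c<r_+(y)$ be the radii at which $u=y$. The integral in \eqref{ybar} equals $\int_0^{u_c}(\bar y^{\,p-1}y-y^p)k(y)\,dy$, where
$$k(y)=z(r_+)\,r_+^n-z(r_-)\,r_-^n\,\mathbf 1_{\{y>u(r)\}}.$$
The function $k$ is strictly decreasing for $y<u(r_w)$ and negative for $y>u(r_w)$. So there is $\bar y$ such that $k>0$ below $\bar y$ and $k<0$ above it. This $\bar y$ satisfies \eqref{ybar}.
\end{proof}

Define $\Gamma=2-2u^{p-1}A_1/A_p$. Then $\Gamma(t_0)=2$, and Lemma \ref{level} gives
\begin{equation}\label{Gamma}
\Gamma<2(p-1)\log\frac{u_c}u\ \mbox{ on }(t_0,t_c),\qquad\Gamma<0\ \mbox{ on }[t_c,\infty).
\end{equation}

\begin{Lemma}\label{beta}
We have $D>0$. The function $\beta=\omega'/D$ is positive and tends to $1$ at $t_0$. There is $t_\beta\in(t_0,t_c)$ such that $\beta'>0$ on $(t_0,t_\beta)$ and $\beta'<0$ on $(t_\beta,\infty)$. Moreover, $M=D\beta'$ satisfies
\begin{gather}
M=\Gamma Y\beta=2\beta Y-(p-1)X\omega-\beta X',\label{M}\\
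M'=\beta'\big[2Y-X'+(2-(p-1)\theta)D\big]+2(p-1)\beta Y\theta.\label{Mprime}
\end{gather}
\end{Lemma}

\begin{proof}
By \eqref{eq3} and \eqref{eq4}, the derivative of $m(\omega'(a-\theta)+D\omega)$ is $-2mY\omega$, so this function equals $2RA_1$. Multiplying by $(p-1)X/m$ and using \eqref{Ap}, we get
$$X'\omega'+(p-1)XD\omega=(2-\Gamma)Y\omega'.$$
Consequently
\begin{equation}\label{wr}
\omega''D-\omega'D'=(2Y-X')\omega'-(p-1)XD\omega=\Gamma Y\omega'.
\end{equation}
Here $\omega'>0$ by \eqref{Ap}. The positivity of the energy \eqref{energy} reads $\theta^2+\frac2{p+1}X>Y$. So $D>0$ on $(t_0,t_c]$, where $\theta\leq0$. At a first zero of $D$ beyond $t_c$, \eqref{wr} and \eqref{Gamma} would give $D'=-\Gamma Y>0$, which is impossible. Hence $D>0$ everywhere.

Now \eqref{wr} is \eqref{M}. Differentiating the last expression in \eqref{M} and using \eqref{eq1}, we obtain \eqref{Mprime}. The function $M$ is positive near $t_0$ and negative on $[t_c,\infty)$. At any zero in between, $M'=2(p-1)\beta Y\theta<0$. So it has exactly one zero.
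\end{proof}

\subsection{The first eigenfunction}

Put $Q=\sigma'-pD=\tau'-(p-1)D$.

\begin{Lemma}\label{tau}
The set $\{\tau<0\}$ is either empty or an interval $(t_1,t_2)$ with $t_0<t_1<t_2<\infty$. In the latter case $Q(t_1)<0$. In both cases
\begin{equation}\label{Q}
(\Phi Q)'=2\Phi\big(p\tau D+(p-1)Y\big).
\end{equation}
\end{Lemma}

\begin{proof}
The function $W=r^\kappa u\phi\tau$ is positive at $t_0$, vanishes at infinity and satisfies $W'=r^\kappa u\phi\,((p-1)X-\Lambda)$. Since $\theta$ increases, $X$ first increases and then decreases, and it vanishes at both ends. So $W$ decreases, then possibly increases, and finally decreases to $0$. This gives the first claim. At $t_1$ we have $\tau'\leq0$, so $Q<0$. Identity \eqref{Q} follows from \eqref{eq4}.
\end{proof}

On $(t_0,t_c)$ we compare $\phi$ with the second eigenfunction $u_r$. Let
$$\sigma_0=-\frac{(u_r)'}{u_r}=\theta+1-\frac D\theta,\qquad S=\sigma_0-\sigma,\qquad P=S'+\frac{2SD}\theta.$$
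The function $\sigma_0$ solves the equation in \eqref{eq2} with $n$ in place of $\Lambda$, and $\sigma_0(t_0)=n$. Hence $S(t_0)=0$ and $S'=\Lambda-n+S(2\sigma_0-S-\kappa)$. It follows that $S>0$ on $(t_0,t_c)$ and that
\begin{equation}\label{P}
P=\Lambda-n-S^2+S(2\theta+2-\kappa).
\end{equation}

\begin{Lemma}\label{Pneg}
If $\Lambda\geq N$, then $P<0$ on $(t_0,t_c)$.
\end{Lemma}

\begin{proof}
As $t\downarrow t_0$ we have $S\theta\to-(\Lambda-n)$, so $P\to-(\Lambda-n)<0$. At a first zero of $P$ we have $P'\geq0$ and $S'=2SD/|\theta|$. Differentiating \eqref{P} there gives
$$P'=-\frac{2SD}{|\theta|}\,\big(2S+|\theta|+\kappa-2\big).$$
So $|\theta|\leq2-\kappa-2S$. Then \eqref{P} yields
$$\Lambda-n=S(S+2|\theta|+\kappa-2)\leq S(2-3S)\leq\tfrac13,$$
contradicting $\Lambda-n\geq1$.
\end{proof}

\begin{Lemma}\label{reflect}
If $t_1$ exists and $t_1<t_c$, then $-Q>\Gamma Y/|\theta|$ at $t_1$.
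\end{Lemma}

\begin{proof}
Let $r_1=e^{t_1}$ and $d=r_c-r_1$. Integrate the identities
$$(m\tau)'=m\big(\tau^2+(p-1)X-\Lambda\big),\qquad(m\theta)'=m(X-Y-\theta^2)$$
over $(t_1,\infty)$. Since $\tau(t_1)=0$ and $\theta(t_1)<0$, we get
\begin{equation}\label{mean}
\Lambda\int_{t_1}^\infty m\,dt\geq(p-1)\int_{t_1}^\infty mX\,dt>(p-1)\int_{t_1}^\infty mY\,dt.
\end{equation}
The energy \eqref{energy} decreases, so at equal values of $u$ the slope $|u_r|$ is smaller to the right of $r_c$ than to the left. Hence $u(r_c+s)\geq u(r_c-s)$ for $0\leq s\leq d$. The function $g(r)=r-(r_c^2-d^2)/r$ is positive for $r\geq r_c$, and for the same values of $s$,
$$g(r_c+s)+g(r_c-s)=2r_c\Big(1-\frac{r_c^2-d^2}{r_c^2-s^2}\Big)\geq0.$$
Therefore
$$\int_{t_1}^\infty m\,\big(Y-(r_c^2-d^2)\big)\,dt=\int_{r_1}^\infty r^\kappa u^2g\,dr>0,$$
and \eqref{mean} gives $\Lambda>(p-1)(r_1^2+2r_1d)$. By \eqref{eq1} and \eqref{eq5},
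$$-Q(t_1)=\Lambda+(p-1)(\theta^2-\kappa\theta-r_1^2)>2(p-1)r_1d.$$
On the other hand, $|\theta|$ decreases on $(t_1,t_c)$, so
$$\log\frac{u_c}{u(r_1)}=\int_{r_1}^{r_c}\frac{|\theta|}r\,dr\leq\frac{|\theta(t_1)|\,d}{r_1}.$$
By \eqref{Gamma}, $\Gamma Y/|\theta|<2(p-1)r_1d$ at $t_1$.
\end{proof}

\subsection{Transversality}

\begin{proof}[Proof of Proposition \ref{key}]
In the variable $s=t-t_0$, problem \eqref{eig} reads
$$\phi''+\kappa\phi'+(pX-Y)\phi=\mu\phi\ \mbox{ for }s>0,\qquad\phi'(0)+n\phi(0)=0.$$
At fixed $s$, the derivatives of $X$ and $Y$ with respect to $t_0$ are $(p-1)X\eta$ and $2Y$, where $\eta=\omega+a-\theta$. The function $u\eta=Rw+u'+au$ is of class $C^2$ and vanishes at $t_0$, so $\eta$ is bounded near $t_0$. By first order perturbation theory for a simple eigenvalue, $\Lambda$ is $C^1$ and
$$R\,\frac{d\Lambda}{dR}\int_{t_0}^\infty\Phi\,dt=J(\infty),\qquad J(t)=\int_{t_0}^t\Phi\,\big(p(p-1)X\eta-2Y\big).$$
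Assume that $\Lambda\geq N$. We must show that $J(\infty)>0$.

\medskip
{\bf Step 1:} A family of integrals with the same limit.\\
For a constant $b$, define
$$J_b=J+p\,\Phi\eta'+(b-1)\Phi Q.$$
Then $J_b(\infty)=J(\infty)$. By \eqref{eq3} and \eqref{eq4}, $(\Phi\eta')'=\Phi(-2\tau\eta'+2Y-(p-1)X\eta)$. Also $\eta'=(\beta-1)D$. Together with \eqref{Q}, this gives
\begin{equation}\label{Jb}
J_b'=2\Phi\big[(p-1)\,b\,Y+p\,\tau D\,(b-\beta)\big].
\end{equation}

\medskip
{\bf Step 2:} An estimate up to $t_\beta$.\\
Let $j(t)=J_{\beta(t)}(t)=J+(\beta-1)\Phi\sigma'$. Then $j\to0$ at $t_0$, and by \eqref{Jb},
$$j'=\Phi\big[2(p-1)\beta Y+\beta'Q\big].$$
On $(t_0,t_c)$, \eqref{Mprime} gives
$$\Big(\frac{\Phi M}\theta\Big)'=2(p-1)\beta Y\Phi+\Phi\beta'\left[\frac{2Y-X'+(N-(p-1)\theta-2\sigma)D}\theta-\frac{D^2}{\theta^2}\right].$$
The last bracket equals $Q+P$. To see this, note that $Q+P=\sigma_0'-pD+2(\sigma_0-\sigma)D/\theta$ and that, by \eqref{eq4},
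$$\sigma_0'=-D+\frac{\kappa D+2Y-X'}\theta+\frac{D^2}{\theta^2}.$$
Therefore
$$\Big(j-\frac{\Phi M}\theta\Big)'=-\Phi P\beta'.$$
The right side is positive on $(t_0,t_\beta)$ by Lemmas \ref{beta} and \ref{Pneg}, and $\Phi M/\theta\to0$ at $t_0$. Using \eqref{M}, we conclude that
\begin{equation}\label{j}
j>-\Phi\beta\,\frac{\Gamma Y}{|\theta|}\quad\mbox{on }(t_0,t_\beta].
\end{equation}
In particular $J_{b_*}(t_\beta)>0$, where $b_*=\beta(t_\beta)=\max\beta$.

\medskip
{\bf Step 3:} Conclusion.\\
By \eqref{Jb}, $J_{b_*}$ increases wherever $\tau\geq0$. So we are done if $\tau\geq0$ on $(t_\beta,\infty)$. Otherwise $t_2>t_\beta$. Put $b=\beta(t_2)\in(0,b_*)$ and $\bar t=\max\{t_1,t_\beta\}$. On $(\bar t,\infty)$ the functions $\tau$ and $b-\beta$ are both negative before $t_2$ and both nonnegative after it. So $J_b$ increases there, and it suffices to show that $J_b(\bar t)>0$.

{\bf Case 1:} $t_1\geq t_\beta$. Then $J_{b_*}(t_1)\geq J_{b_*}(t_\beta)>0$. Since $Q(t_1)<0$,
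$$J_b(t_1)=J_{b_*}(t_1)+(b-b_*)\Phi Q(t_1)>0.$$

{\bf Case 2:} $t_1<t_\beta$. By \eqref{j} and Lemma \ref{reflect}, at $t_1$ we have
$$J_0=j-\beta\Phi Q>\Phi\beta\Big(-Q-\frac{\Gamma Y}{|\theta|}\Big)>0.$$
By \eqref{Jb}, $J_0$ increases on $(t_1,t_\beta)$, where $\tau<0$. So both $J_0(t_\beta)$ and $J_{b_*}(t_\beta)$ are positive. Since $J_b$ is affine in $b$, also $J_b(t_\beta)>0$.
\end{proof}

\subsection{Small holes}

\begin{proof}[Proof of Proposition \ref{small}]
Let $X_c=X(t_c)$. We divide the proof into five steps.

\medskip
{\bf Step 1:} As $R\to0$, we have $r_c\to0$, and $X_c$ has a finite limit $X_*\geq0$.\\
At fixed $t$, the derivative of $\theta$ with respect to $t_0$ is $-\omega'$. Differentiating $\theta(t_c)=0$ and using \eqref{M} and \eqref{Gamma}, we get, with all functions evaluated at $t_c$,
$$\frac{dt_c}{dt_0}=\beta>0,\qquad\frac{dX_c}{dt_0}=(p-1)X\omega+\beta X'=(2-\Gamma)\beta Y>0.$$
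So both limits exist. Suppose that $r_c\to r_*>0$. Then $u_c\to u_*>1$ with $F(u_*)\geq0$. The functions $U_R$ converge to a nonconstant, nondecreasing solution $u$ of the radial equation on $(0,r_*]$, with values in $[0,u_*]$, $u(r_*)=u_*$ and $u_r(r_*)=0$. Since $u$ is bounded and $(r^nu_r)_r=O(r^n)$, we have $u_r=O(r)$ at $0$. The decrease of the energy gives $F(u(0^+))>F(u_*)$. But $F\leq F(u_*)$ on $[0,u_*]$, a contradiction.

\medskip
{\bf Step 2:} If $X_*=0$, then $\Lambda\to n$.\\
Given $T>0$, take Lipschitz functions with $\chi_1^2+\chi_2^2=1$ and $\chi_1'^2+\chi_2'^2\leq\pi^2/(4T^2)$, such that $\chi_2=0$ for $t\leq t_c+T$ and $\chi_1=0$ for $t\geq t_c+2T$. Then
$$\cB(\phi)\leq\cB(\chi_1\phi)+\cB(\chi_2\phi)+\frac{\pi^2}{4T^2}\|\phi\|^2.$$
On the support of $\chi_2$, the function $-u_r$ is a positive solution of $L\psi=nr^{-2}\psi$. Hence $\cB(\chi_2\phi)\leq n\|\chi_2\phi\|^2$. On the support of $\chi_1$ we have $X\leq X_ce^{4T}$, by \eqref{eq1}. Expanding $\int r^\kappa(\psi'+n\psi)^2dt\geq0$ with $\psi=\chi_1\phi$, we get $\cB(\chi_1\phi)\leq(n+pX_ce^{4T})\|\chi_1\phi\|^2$. Thus
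$$n<\Lambda\leq n+pX_ce^{4T}+\frac{\pi^2}{4T^2}.$$
Let $R\to0$ and then $T\to\infty$.

\medskip
{\bf Step 3:} $X_*>0$ if and only if $(N-2)p>N+2$.\\
Translate $t$ so that $t_c=0$. Put
$$H=D-\frac{p-1}{p+1}X,\qquad\delta=\frac{2N}{p+1}-\kappa,$$
so that $\delta<0$ exactly when $(N-2)p>N+2$. By \eqref{eq1} and \eqref{eq4} we have the Pohozaev identity
\begin{equation}\label{poh}
(mH)'=m(\delta X-2Y).
\end{equation}
If $\delta<0$, integration gives $H>0$ and
$$|\delta|\int_0^\infty mX\,dt\leq(mH)(0)\leq(mX)(0).$$
Also $(mX)'=(N-(p+1)\theta)mX$. If $X_*=0$, then $\theta\to0$ locally uniformly by \eqref{eq1}, and these two relations are incompatible. So $X_*>0$.

Conversely, let $X_*>0$. The functions $r_c^aU_R(r_c\,\cdot)$ converge to a radial solution of $\Delta u+u^p=0$ with $u(1)^{p-1}=X_*$ and $u_r(1)=0$. We keep the same letters for this limit. It has $Y=0$ and solves
\begin{equation}\label{planar}
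\theta'=\theta^2-\kappa\theta+X,\qquad X'=(p-1)(a-\theta)X.
\end{equation}
Backwards, $\theta$ reaches $-\infty$ in finite time. So $u$ has a simple zero at some $t_0<0$, which is the limit of the translated boundary points. Forwards, $u$ is a nontrivial limit of positive solutions, so it is positive. Thus $\theta$ is finite, positive and nondecreasing for $t>0$, and $\theta\leq\kappa$, since otherwise it would blow up. The function $X$ is eventually monotone, and it is bounded because $\theta$ is. Hence the orbit converges to an equilibrium, which is $(\kappa,0)$ or $(a,a(\kappa-a))$. In particular $D\to0$.

If $\delta\geq0$, then $\kappa\leq2a$, and $m=r^{\kappa-2a}X^a$ is bounded for $t\geq0$. By \eqref{poh}, $mH\geq(mH)(0)>0$ there. This contradicts $H\leq D\to0$. So $\delta<0$.

\medskip
{\bf Step 4:} The supercritical limit.\\
Steps 2 and 3 settle the case $(N-2)p\leq N+2$. Let $\delta<0$, so that $\kappa>2a$. The limit orbit satisfies $H\geq0$. Hence $D>0$, and the orbit converges to $(\kappa,0)$. This equilibrium is a saddle, so the orbit is the branch of its stable manifold in $X>0$. It depends continuously on $p$, and linearization gives
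\begin{equation}\label{slope}
X\sim(p\kappa-2)(\kappa-\theta)\quad\mbox{as }\theta\uparrow\kappa.
\end{equation}
As functions of $s=t-t_0$, the potentials $X$ converge uniformly as $R\to0$, because they decrease once $\theta>a$. Also $Y\geq0$, and $Y\to0$ locally uniformly. By \eqref{rayleigh}, $\Lambda$ converges to
\begin{equation}\label{limit}
\Lambda_*(p)=\sup_{\psi\neq0}\frac{\int_0^\infty e^{\kappa s}(pX\psi^2-\psi'^2)\,ds+n\psi(0)^2}{\int_0^\infty e^{\kappa s}\psi^2\,ds}<\infty.
\end{equation}
Compactly supported $\psi$ suffice here, so $\Lambda_*$ is a supremum of continuous functions of $p$. It is therefore lower semicontinuous.

\medskip
{\bf Step 5:} Monotonicity in $p$.\\
Let $\Lambda=\Lambda_*(p)\geq N$. This value lies above the essential spectrum $(-\infty,-\kappa^2/4]$. So \eqref{limit} is attained by a positive eigenfunction, and $\sigma$ tends to the larger root of $\sigma^2-\kappa\sigma=\Lambda$, which exceeds $\kappa$. Lemmas \ref{tau} and \ref{Pneg} hold for the limit problem, with $Y=0$ and the same proofs. Now $(\Phi Q)'=2p\Phi\tau D$, $\Phi Q\to0$ at infinity, $\tau>0$ near infinity, and $Q(t_1)<0$ if $t_1$ exists. Hence $Q<0$ everywhere.

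Let $\tilde p>p$, and mark the corresponding objects with a tilde. Regard $X$, $D$, $\sigma$, $S$, $P$, $Q$, $\tilde X$, $\tilde D$ and $\tilde\sigma_0$ as functions of $\theta$. Note that $\tilde D-D=\tilde X-X$. By \eqref{planar}, $k=\log(\tilde X/X)$ satisfies
$$\frac{dk}{d\theta}=-\frac{(\tilde p-p)\,\theta}{\tilde D}+C(\theta)\,k\quad\mbox{on }(-\infty,\kappa),$$
with $C$ continuous. After multiplication by a positive integrating factor, $k$ therefore increases for $\theta<0$ and decreases for $\theta>0$. It is positive near $\kappa$ by \eqref{slope}. It is negative near $-\infty$, where $X$ is comparable to $|\theta|^{1-p}$. So there is $\bar\theta<0$ such that $\tilde D<D$ for $\theta<\bar\theta$ and $\tilde D>D$ for $\theta>\bar\theta$.

Along the orbit of $\tilde p$, define
$$\hat\sigma=\tilde\sigma_0-S\ \mbox{ for }\theta\leq\bar\theta,\qquad\hat\sigma=\sigma\ \mbox{ for }\theta\geq\bar\theta.$$
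This function is continuous, since $\tilde\sigma_0=\sigma_0$ at $\bar\theta$. It equals $n$ at the boundary and has a limit larger than $\kappa$ at infinity. Its time derivative along this orbit is $\tilde D\,d\hat\sigma/d\theta$. Using \eqref{P} and $P=D\,(dS/d\theta+2S/\theta)$ for $\theta<\bar\theta$, and $d\sigma/d\theta=p+Q/D$ for $\theta>\bar\theta$, we find
$$\hat\sigma^2-\kappa\hat\sigma+\tilde p\tilde X-\Lambda-\tilde D\frac{d\hat\sigma}{d\theta}=
\begin{cases}
P\,\big(\tilde D/D-1\big),&\theta<\bar\theta,\\[1mm]
Q\,\big(1-\tilde D/D\big)+(\tilde p-p)\tilde X,&\theta>\bar\theta.
\end{cases}$$
Both expressions are positive. So $\psi=\exp(-\int_0^s\hat\sigma)$ satisfies the Robin condition and
$$\psi''+\kappa\psi'+\tilde p\tilde X\psi>\Lambda\psi$$
except at one point. It is of class $C^1$ and admissible in \eqref{limit}. Multiplying by $e^{\kappa s}\psi$ and integrating, we obtain $\Lambda_*(\tilde p)>\Lambda_*(p)$.
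\end{proof}

\end{document}
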